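\documentclass[11pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[round]{natbib}
\usepackage[margin=1in]{geometry}
\usepackage{algorithm}
\usepackage[noend]{algorithmic}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}{Remark}
\newtheorem{open}[theorem]{Open Problem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\Inspect}{\textsc{Check}}
\newcommand{\E}{\mathbb{E}}

\begin{document}

\title{Trial and Error with Substitutable Preferences:\\ One Side Is Polynomial, Two Sides Are Exponential}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A market designer proposes matchings. After each unstable proposal, an adversary reveals one blocking pair, or one agent together with a partner it wants to drop. Polynomially many proposals are known to suffice for responsive preferences, which the designer can afford to learn. We study general substitutable preferences, which have exponentially long descriptions. We show that if the workers are responsive, then a stable matching can be found in deterministic polynomial time, even when the firms have arbitrary substitutable choice functions. This covers all many-to-one substitutable markets. Polynomially many proposals suffice more generally whenever one side has short descriptions. If both sides are arbitrary, then the query complexity with $n$ agents per side is $2^{\Theta(n)}$, also for randomized algorithms. It remains $2^{\Omega(\sqrt n)}$ when just one firm and one worker are not responsive. Finally, if an agent that wants to drop a partner does not say which one, then a single non-responsive firm already forces $2^{\Theta(n)}$ proposals in a many-to-one market.
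\end{abstract}

\section{Introduction}\label{sec:intro}

\paragraph{Problem and Background}
The deferred acceptance algorithm of \citet{GS} finds a stable matching by putting specific questions to specific agents. A designer who cannot ask such questions may still announce a matching and watch where it starts to unravel. Is that enough to reach stability?

\citet{BCZ} and \citet{EGK} formalized this question as a query problem. An algorithm proposes a matching, and unless the matching is stable, an adversary reveals one piece of evidence of its instability. For one-to-one markets with $n$ agents per side, both papers show that $O(n^2\log n)$ proposals suffice. \citet{EGK} also treat many-to-many markets with \emph{responsive} preferences, in which each agent has a ranking and a quota, and find a stable matching with $O(n^3\log n)$ proposals. These algorithms work by learning the rankings: every failed proposal eliminates a noticeable fraction of the possible preference profiles.

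The theory of stable matchings extends well beyond rankings and quotas. A school with diversity goals, or a firm that staffs several roles, judges an applicant by who else is available. The standard assumption for such markets is \emph{substitutability} \citep{KC,Roth,HM}: a partner rejected from a set is also rejected from every larger set. Under this assumption, stable matchings exist, and deferred acceptance finds one with polynomially many questions. However, there are doubly exponentially many substitutable choice functions (see \citealp{Echenique}, or Section~\ref{sec:wires}). A designer who receives $O(\log n)$ bits per proposal cannot learn even one of them in polynomial time. If trial and error is to succeed in these markets, it has to find a stable matching while the preferences remain almost entirely unknown. We determine when this is possible.

A substitutable agent has no fixed quota, so the designer may assign it partners that it does not want to keep together. The evidence of instability is then either a blocking pair or an \emph{objection} by a single agent. We call the objection \emph{named} if it identifies one unwanted partner, and \emph{anonymous} if it identifies only the objecting agent, as in the model of \citet{EGK}. Table~\ref{tab:results} summarizes the results.

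\begin{table}[ht]
\centering
\begin{tabular}{llll}
\hline
Workers & Firms & Named objections & Anonymous objections\\
\hline
responsive & responsive & polynomial (known) & polynomial (known)\\
responsive & substitutable & polynomial (Theorem~\ref{thm:responsive}) & $2^{\Theta(n)}$ (Theorem~\ref{thm:anonymous})\\
substitutable & substitutable & $2^{\Theta(n)}$ (Theorem~\ref{thm:lower}) & $2^{\Theta(n)}$ (Theorem~\ref{thm:lower})\\
\hline
\end{tabular}
\caption{The number of proposals needed. The first row is due to \citet{EGK}. The upper bounds in the exponential entries are Proposition~\ref{prop:brute}.}
\label{tab:results}
\end{table}

\paragraph{One substitutable side}
Our first main result is that the preferences of one entire side of the market never have to be learned.

\begin{theorem}[Informal, see Theorems~\ref{thm:succinct} and~\ref{thm:responsive}]
Suppose that objections are named and that the firms have arbitrary substitutable choice functions. If the workers are responsive, then a stable matching can be found in deterministic polynomial time. If each worker's choice function belongs to a known class of at most $2^s$ substitutable choice functions, then $O(n^4s)$ proposals suffice.
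\end{theorem}

In particular, trial and error is efficient in every many-to-one market with substitutable firms. The algorithm keeps a hypothesis about the workers only, and runs deferred acceptance against that hypothesis. Each response either advances the run by one step or refutes the hypothesis.

\paragraph{Two substitutable sides}
Deferred acceptance is just as fast when both sides are substitutable, so one might expect a symmetric version of this algorithm. Our second main result is that none exists.

\begin{theorem}[Informal, see Theorem~\ref{thm:lower} and Corollary~\ref{cor:two}]
If both sides are substitutable, then the deterministic and randomized query complexities of finding a stable matching are $2^{\Theta(n)}$, even with named objections. If all agents except one firm and one worker are responsive, then $2^{\Omega(\sqrt n)}$ proposals are still necessary.
\end{theorem}

Thus any number of unrestricted agents can be accommodated on one side, but not a single one on each side. The theorem also gives an exponential separation between many-to-one and many-to-many markets, and between trial and error and direct elicitation. It applies to all adjustment processes driven by adversarial blocking feedback, whatever their memory and computing power. The same construction shows that short descriptions do not guarantee a short \emph{running time}, assuming that one-way functions exist (Corollary~\ref{cor:crypto}).

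\paragraph{Anonymous objections}
Our algorithm uses the identity of the partner that a firm wants to drop. This is necessary.

\begin{theorem}[Informal, see Theorem~\ref{thm:anonymous}]
With anonymous objections, $2^{\Theta(n)}$ proposals are necessary and sufficient already in many-to-one markets in which only one firm is not responsive.
\end{theorem}

Our lower bounds use choice functions that violate the law of aggregate demand, which requires that an agent with more options choose at least as many partners. We were not able to settle the case in which this law holds; see Section~\ref{sec:conclusions}.

\subsection{Comparison with Earlier Work}

\citet{RV} showed that satisfying random blocking pairs leads to stability in one-to-one markets, and \citet{AGMRV} showed that this can take exponentially long. \citet{KU} extended the convergence result to markets with one responsive and one substitutable side. That is the domain of our polynomial-time algorithm. Their process assumes that the agents resolve a blocking pair by applying their own choice functions, and their theorem guarantees eventual convergence under random selection. We bound the number of steps under adversarial selection.

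We borrow several ideas. Proposing a matching that is stable for speculative preferences is the approach of \citet{BCZ} and \citet{EGK}, which goes back to the equivalence queries of \citet{Angluin}. The invariant in Lemma~\ref{lem:phase} is the usual invariant of deferred acceptance with substitutes \citep{Roth,HM}. Our two learning rules adapt the halving algorithm \citep{Littlestone} and the level-based algorithm for decision lists \citep[see][]{Blum}. The view of a market as a circuit appears in \citet{MS}. The recursion behind Theorem~\ref{thm:anonymous} resembles the recursively built cube orientations used in lower bounds for finding a sink \citep{SS}. To our knowledge, the trial-and-error complexity of substitutable markets has not been determined before.

\section{Preliminaries}\label{sec:prelim}

\subsection{Stable Matchings with Choice Functions}

There are a set $W$ of $n$ workers and a set $F$ of $n$ firms. (A smaller side can be padded with agents whom nobody accepts.) Each agent $a$ has a \emph{choice function} $C_a$, which maps each set $X$ of agents on the other side to a subset $C_a(X)\subseteq X$. We write $R_a(X)=X\setminus C_a(X)$ for the rejected agents, and $X+b$ for $X\cup\{b\}$.

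\begin{definition}\label{def:subst}
A choice function $C_a$ is \emph{substitutable} if it has the following two properties.
\begin{itemize}
\item \emph{Monotone rejection:} if $X\subseteq Y$, then $R_a(X)\subseteq R_a(Y)$.
\item \emph{Consistency:} if $C_a(Y)\subseteq X\subseteq Y$, then $C_a(X)=C_a(Y)$.
\end{itemize}
\end{definition}

Consistency holds automatically when $C_a$ maximizes a strict preference over sets. An agent is \emph{responsive} if it has a quota $q_a\geq 1$ and a ranking of its acceptable partners, and it chooses the $q_a$ best acceptable members of $X$ (or all acceptable members, if there are fewer). Responsive choice functions are substitutable. A market is \emph{many-to-one} if all workers are responsive with quota $1$.

A \emph{matching} is a set $\mu\subseteq W\times F$, and $\mu(a)$ is the set of partners of $a$. Agent $a$ \emph{objects to} $b$ if $b\in R_a(\mu(a))$. A pair $(w,f)\notin\mu$ is \emph{blocking} if $f\in C_w(\mu(w)+f)$ and $w\in C_f(\mu(f)+w)$. A matching is \emph{stable} if there is no objection and no blocking pair. If all choice functions are substitutable, then a stable matching exists \citep{Roth,Fleiner}.

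We will use the following consequence of consistency twice.

\begin{lemma}\label{lem:dominate}
Let $C_a$ be substitutable, let $C_a(Y)\subseteq X\subseteq Y$, and let $b\in Y\setminus X$. Then $b\in R_a(X+b)$.
\end{lemma}

\begin{proof}
Since $C_a(Y)\subseteq X+b\subseteq Y$, we have $C_a(X+b)=C_a(Y)\subseteq X$.
\end{proof}

\subsection{The Interactive Learning Model}

The choice functions are unknown to the algorithm, except that it knows the quotas of responsive agents. In each round it proposes a matching; we call a proposal a \emph{query}. If the matching is stable, the algorithm has succeeded. Otherwise, an adversary selects one blocking pair or one objection. A blocking pair is revealed in full. An objection of $a$ to $b$ is revealed as $(a,b)$ in the model with \emph{named objections}, and as $a$ alone in the model with \emph{anonymous objections}. A lower bound for named objections also holds for anonymous ones.

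Exhaustive learning gives the following baseline.

\begin{proposition}\label{prop:brute}
In both models, a deterministic algorithm finds a stable matching in every substitutable market with $O(n^22^n)$ queries.
\end{proposition}

\begin{proof}
Each response consists of one or two true statements of the form ``$b\in C_a(X)$'', ``$b\notin C_a(X)$'', or ``$C_a(X)\neq X$''. There are at most $2n(n+1)2^n$ true statements of these forms. In each round, pick substitutable choice functions that satisfy all statements received so far, and propose a matching that is stable for them. If the proposal fails, then the response contains a statement that is false for the picked functions. This statement is therefore new.
\end{proof}

\section{One Substitutable Side}\label{sec:upper}

Throughout this section, objections are named, and the firms have arbitrary substitutable choice functions.

\subsection{High-Level Overview}

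Suppose first that we knew the workers' choice functions. We could let every worker apply to her favorite set among the firms that have not yet dropped her, and propose the set of all applications. No worker objects to this proposal, and we will see that no pair blocks it. So the adversary has to report that a firm drops a worker, which is a step of deferred acceptance.

Since we do not know the workers' choice functions, we substitute speculative ones. The adversary can now respond in other ways, but every such response exposes a mistake about a worker. We then correct the speculation and restart, discarding everything we heard about the firms. It remains to bound the number of mistakes. It helps that the speculative functions need only monotone rejection, and not consistency. This allows us to construct them by voting.

\subsection{The Algorithm and Analysis}

\begin{definition}\label{def:learner}
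A \emph{learner} for worker $w$ maintains a choice function $\hat C_w$ with monotone rejection. A \emph{mistake} of $\hat C_w$ consists of a set $A\subseteq F$ and a firm $f$ such that, with $S=\hat C_w(A)$, either
\begin{enumerate}
\item[(i)] $f\in S$ and $f\in R_w(S)$, or
\item[(ii)] $f\in A\setminus S$ and $f\in C_w(S+f)$.
\end{enumerate}
The learner updates $\hat C_w$ only when it is given a mistake. It has \emph{mistake bound} $M$ if it can be given at most $M$ mistakes in total.
\end{definition}

Algorithm~\ref{alg:main} takes one learner per worker. We call an iteration of its outer loop a \emph{phase}. The set $D$ contains the pairs $(w,f)$ such that $f$ has dropped $w$ in the current phase.

\begin{algorithm}[htb]
\begin{algorithmic}[1]
\LOOP
\STATE Let $D=\emptyset$.
\REPEAT
\STATE For each worker $w$, let $A_w=\{f : (w,f)\notin D\}$ and $\mu(w)=\hat C_w(A_w)$.
\STATE Propose $\mu$. If it is stable, return it.
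\STATE If the response is that a firm $f$ objects to a worker $w$, add $(w,f)$ to $D$.
\UNTIL{the response is a blocking pair $(w,f)$, or an objection of a worker $w$ to a firm $f$}
\STATE Give $(A_w,f)$ to the learner for $w$ as a mistake.\label{line:mistake}
\ENDLOOP
\end{algorithmic}
\caption{The interactive algorithm for markets with one unrestricted side.}
\label{alg:main}
\end{algorithm}

\begin{lemma}\label{lem:phase}
Whenever Algorithm~\ref{alg:main} proposes a matching $\mu$, no pair in $D$ blocks $\mu$.
\end{lemma}

\begin{proof}
Fix a phase and a firm $f$. Let $D(f)=\{w:(w,f)\in D\}$, and let $O_f=\mu(f)\cup D(f)$. This union is disjoint.

We claim that $O_f$ can only grow from one query of the phase to the next. This is clear for the members of $D(f)$. Consider $w\in\mu(f)$, and let $A_w'\subseteq A_w$ be her set in the next query. If $f\notin A'_w$, then $w$ has entered $D(f)$. Otherwise, since $\hat C_w$ does not reject $f$ from $A_w$, monotone rejection implies that it does not reject $f$ from $A'_w$. Thus $w$ stays in $\mu(f)$, proving the claim.

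When a worker entered $D(f)$, firm $f$ rejected her from a subset of the set $O_f$ at that time. By the claim and monotone rejection, $f$ rejects her from the current $O_f$ as well. Hence $C_f(O_f)\subseteq\mu(f)\subseteq O_f$. By Lemma~\ref{lem:dominate}, every $w\in D(f)$ satisfies $w\in R_f(\mu(f)+w)$, so $(w,f)$ is not blocking.
\end{proof}

\begin{proposition}\label{prop:reduction}
If every learner has mistake bound $M$, then Algorithm~\ref{alg:main} finds a stable matching with at most $(n^2+1)(nM+1)$ queries.
\end{proposition}

\begin{proof}
An objection by a firm concerns a pair of $\mu$, which is not yet in $D$. So a phase has at most $n^2+1$ queries.

Next, we verify that Line~\ref{line:mistake} supplies a mistake. An objection of $w$ to $f$ is a mistake of type~(i). If $(w,f)$ is blocking, then $f\in A_w$ by Lemma~\ref{lem:phase}. Moreover, $f\notin\mu(w)$ and $f\in C_w(\mu(w)+f)$, so this is a mistake of type~(ii). There are therefore at most $nM+1$ phases.
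\end{proof}

\begin{theorem}\label{thm:succinct}
Suppose that each worker's choice function belongs to a known class of at most $2^s$ substitutable choice functions, where $s\geq1$. Then a deterministic algorithm finds a stable matching with $O(n^4s)$ queries.
\end{theorem}

\begin{proof}
The learner for $w$ maintains the set $H$ of functions in her class that agree with all mistakes it has been given. Thus $C_w\in H$. Let $\hat C_w(A)$ consist of those $f\in A$ that at least a $\frac1{2n}$ fraction of $H$ chooses from $A$. Enlarging $A$ can only decrease this fraction, so $\hat C_w$ has monotone rejection.

Consider a mistake $(A,f)$, and let $S=\hat C_w(A)$. If it is of type~(i), then at least a $\frac1{2n}$ fraction of $H$ chooses $f$ from $A$. By monotone rejection, these functions also choose $f$ from $S\subseteq A$, so they are eliminated.

If the mistake is of type~(ii), then we use that each firm in $A\setminus S$ is chosen from $A$ by less than a $\frac1{2n}$ fraction of $H$. By a union bound, at least half of the functions $C\in H$ satisfy $C(A)\subseteq S$. By Lemma~\ref{lem:dominate}, these functions reject $f$ from $S+f$, so they are eliminated.

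In both cases, $|H|$ shrinks by a factor of at least $1-\frac1{2n}$. The mistake bound is therefore at most $2n\ln(2^s)\leq 2ns$, and Proposition~\ref{prop:reduction} applies.
\end{proof}

\subsection{An Efficient Implementation for Responsive Workers}

The vote in Theorem~\ref{thm:succinct} may take exponential time to compute. For responsive workers, it can be replaced by counters.

\begin{theorem}\label{thm:responsive}
If the workers are responsive, then a deterministic polynomial-time algorithm finds a stable matching with $O(n^5)$ queries. Its proposals respect the workers' quotas.
\end{theorem}

\begin{proof}
Fix a worker $w$ with quota $q$. Her learner keeps a set $U$ of firms known to be unacceptable, and a score $c(f)$ for each firm. Initially, $U$ is empty and all scores are $0$. Let $\hat C_w(A)$ consist of the $q$ highest-scoring firms in $A\setminus U$, with ties broken in a fixed order, or of all of $A\setminus U$ if it has fewer than $q$ members. This function is responsive, so it has monotone rejection. After a mistake $(A,f)$ of type~(i), add $f$ to $U$. After a mistake of type~(ii), increase $c(f)$ by one.

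Extend the true ranking of $w$ by appending her unacceptable firms in any order, and let $\rho(f)$ be the number of firms ranked below $f$. We show by induction that $U$ contains only unacceptable firms and that $c(f)\leq\rho(f)$ for all $f$. Let $S=\hat C_w(A)$.

In a mistake of type~(i), $w$ rejects $f$ from a set of at most $q$ firms, so $f$ is unacceptable. Also, $f$ was not yet in $U$.

In a mistake of type~(ii), $f$ is acceptable, so $f\in A\setminus U$. Since $f\notin S$, we have $|S|=q$ and $c(f)\leq c(f')$ for all $f'\in S$. The worker chooses $f$ from the $q+1$ firms in $S+f$, so she ranks some $f'\in S$ below $f$. Thus $c(f)\leq c(f')\leq\rho(f')<\rho(f)$, and the invariant survives the increment.

There are at most $n+\sum_f\rho(f)\leq n^2$ mistakes. Proposition~\ref{prop:reduction} gives $O(n^5)$ queries, and each query is computed in polynomial time.
\end{proof}

\section{Two Substitutable Sides}\label{sec:lower}

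We now prove that Proposition~\ref{prop:brute} is optimal up to the constant in the exponent.

\begin{theorem}\label{thm:lower}
For every $d\geq1$ and $n\geq 7d$, there are a distribution over substitutable markets with $n$ agents per side and an adversary that gives named objections, with the following property. For every $T<2^d$, every randomized algorithm proposes a stable matching within $T$ queries with probability at most $2dT/4^d$.
\end{theorem}

\subsection{High-Level Overview}

The market has $d$ levels. Each level has secrets, and the agents at later levels can see whether the proposal gets these secrets right. They use one instance of their part of the market if it does, and an independent instance if it does not. The adversary withholds the secrets of a level until the algorithm has solved the instance that belongs to wrong answers. Once the secrets are revealed, that solution is useless. Each level thus doubles the number of queries.

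Substitutability is the obstacle to this plan. An agent who sees the signals for both instances must reject everything that it rejects in either one. An agent who sees neither signal may reject only what it rejects in both. In these two extreme states, the later levels are easy. The algorithm must not be able to steer the market into them, for example by overfilling an agent. By Section~\ref{sec:upper}, no construction that hides information on just one side can prevent this.

We therefore give each level two secrets, one held by a firm and one by a worker. The signals that an agent receives depend on both. The adversary can defend the market as long as both answers are wrong or both are right. To reach an extreme state, the algorithm must get exactly one secret right, and the secrets are too long to guess.

\subsection{Markets from Wires}\label{sec:wires}

A \emph{wire} is a worker--firm pair with one endpoint designated as its \emph{writer} and the other as its \emph{reader}. An agent always rejects partners with whom it shares no wire, and these partners do not affect its other choices. We therefore regard its choice function as acting on sets $X$ of its wires. An agent always accepts the wires that it reads.

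Given a matching $\mu$, we call a wire \emph{on} if it belongs to $\mu$, and \emph{off} otherwise. A wire $e$ with writer $a$ is \emph{violated} in two cases:
\begin{itemize}
\item $e$ is on and $a$ rejects it from $\mu(a)$. Then $a$ objects to it.
\item $e$ is off and $a$ chooses it from $\mu(a)+e$. Then $e$ is a blocking pair.
\end{itemize}
A matching is stable if and only if it consists of wires and no wire is violated. When we say that the adversary \emph{reports} a violated wire, we mean the corresponding objection or blocking pair.

The wires written by an agent are partitioned into groups. Each group follows one of three rules. The first is simple.

\begin{description}
\item[Negation.] The group is attached to one read wire. The wires of the group are rejected from $X$ if and only if $X$ contains that read wire.
\end{description}

The other two rules have a \emph{level} $i$ and a \emph{secret} $\alpha_h\in\{0,1\}^k$ for each string $h\in\{0,1\}^{i-1}$. For each $\ell<i$, the agent reads two \emph{address wires}, labeled $(\ell,0)$ and $(\ell,1)$. A set $X$ is \emph{deficient} if for some $\ell<i$ it contains neither of them. It \emph{has address} $h$ if for each $\ell<i$ it contains $(\ell,h_\ell)$ but not $(\ell,1-h_\ell)$. In all other cases it is \emph{overfull}. At level $1$, every set has the empty string as its address.

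Under both rules, no wire of the group is rejected from a deficient set, and all wires of the group are rejected from an overfull set. On a set $X$ with address $h$, the rules are as follows.

\begin{description}
\item[Selection.] The group consists of wires $x_{j,b}$ for $1\leq j\leq k$ and $b\in\{0,1\}$. The wire $x_{j,b}$ is rejected if and only if $b\neq\alpha_h(j)$ and $x_{j,1-b}\in X$. That is, the agent keeps at most one wire from each pair, and the secret says which one it prefers.
\item[Test.] The agent also reads wires $y_{j,b}$ for $1\leq j\leq k$ and $b\in\{0,1\}$. The wires of the group are rejected if and only if $X$ contains $y_{j,1-\alpha_h(j)}$ for every $j$.
\end{description}

\begin{lemma}\label{lem:rules}
Every agent defined by these rules has a substitutable choice function.
\end{lemma}

\begin{proof}
It suffices to consider one group. As $X$ grows, its status can only move forward in the order deficient, addressed, overfull. If $X\subseteq Y$ both have an address, then they have the same address. For a fixed address, and also under negation, each rejection is triggered by the presence of certain wires. This proves monotone rejection.

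For consistency, remove some rejected wires from a set. No read wire is removed, so the status and address are unchanged, as are the outcomes of negations and tests. Under selection with address $h$, each preferred wire is accepted and hence is not removed. The decision on any remaining wire depends only on $h$ and on which preferred wires are present. So no decision changes.
\end{proof}

\subsection{The Hard Markets}

Let $k=2d$. The market has two \emph{halves}, indexed by $\sigma\in\{0,1\}$. For each level $1\leq i\leq d$, half $\sigma$ has a \emph{selector} $P_i^\sigma$, a \emph{tester} $Q_i^\sigma$, and a \emph{negator} $N_i^\sigma$. It also has $2k$ \emph{relays} $u^\sigma_{j,b}$, which serve all levels. In half $0$, selectors and testers are firms, while negators and relays are workers. In half $1$, the sides are reversed. Each side has $3d+2k=7d$ agents.

For each $h\in\{0,1\}^{<d}$ and each $\sigma$, draw an independent uniformly random secret $\alpha_h^\sigma\in\{0,1\}^k$. The \emph{wires of level $i$} in half $\sigma$ are the following.

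\begin{enumerate}
\item $P_i^\sigma$ writes a wire $x^\sigma_{i,j,b}$ to each relay $u^\sigma_{j,b}$. These wires follow the selection rule at level $i$ with the secrets $\alpha^\sigma_h$.
\item Each relay $u^\sigma_{j,b}$ writes a wire $y^\sigma_{i,j,b}$ to $Q_i^\sigma$. It is the negation of $x^\sigma_{i,j,b}$.
\item $Q_i^\sigma$ writes a wire to $N_i^\sigma$. For each $i'>i$, it also writes one wire to each of $P_{i'}^{1-\sigma}$ and $Q_{i'}^{1-\sigma}$, who read it as their address wire $(i,0)$. All these wires follow the test rule at level $i$, with the secrets $\alpha_h^\sigma$ and the read wires $y^\sigma_{i,j,b}$.
\item For each $i'>i$, $N_i^\sigma$ writes one wire to each of $P_{i'}^{\sigma}$ and $Q_{i'}^{\sigma}$, who read it as their address wire $(i,1)$. These wires are negations of the wire from $Q_i^\sigma$ to $N_i^\sigma$.
\end{enumerate}

Every wire joins a worker and a firm, and no two wires have the same endpoints. (A wire between two testers is always written by the one at the earlier level.) By Lemma~\ref{lem:rules}, the market is substitutable.

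\subsection{The Adversary and Analysis}

If a proposal contains a pair that is not a wire, then the adversary reports an objection to the first such pair. Otherwise, it runs Algorithm~\ref{alg:adversary} on the empty string. It reports the returned wire, or answers ``stable'' if the result is $\bot$. Whenever there are several eligible wires, the first in a fixed order is returned. To \emph{expose} a string $h$ means to tell the algorithm both $\alpha^0_h$ and $\alpha^1_h$. This extra information can only help the algorithm.

\begin{algorithm}[htb]
\begin{algorithmic}[1]
\STATE If $|h|=d$, return $\bot$. Otherwise, let $i=|h|+1$.
\STATE If $x^\sigma_{i,j,0}$ and $x^\sigma_{i,j,1}$ are both off for some $\sigma$ and $j$, return $x^\sigma_{i,j,0}$.\label{line:empty}
\STATE If a wire of level $i$ written by a relay or a negator is violated, return it.\label{line:public}
\STATE For each $\sigma$, let $p^\sigma=1$ if the wires of $P_i^\sigma$ to relays that are on are exactly the $x^\sigma_{i,j,\alpha_h^\sigma(j)}$, $1\leq j\leq k$. Otherwise, let $p^\sigma=0$.\label{line:status}
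\STATE If a wire written by $Q_i^\sigma$ is on and $p^\sigma=1$, or is off and $p^\sigma=0$, return it.\label{line:test}
\STATE If $p^0=p^1=1$, return $\Inspect(h1)$.\label{line:right}
\STATE If $p^0=p^1=0$, call $\Inspect(h0)$. If the result is a wire, return it.\label{line:left}
\STATE Expose $h$, and return a violated wire written by $P_i^0$ or $P_i^1$.\label{line:expose}
\end{algorithmic}
\caption{The adversary's procedure $\Inspect(h)$ for a fixed proposal.}
\label{alg:adversary}
\end{algorithm}

\begin{lemma}\label{lem:valid}
Every wire that the adversary reports is violated, and the adversary answers ``stable'' only if the proposal is stable.
\end{lemma}

\begin{proof}
We maintain the following invariant for a call $\Inspect(h)$: for each $\ell\leq|h|$ and each selector and tester at a level greater than $|h|$, the address wire $(\ell,h_\ell)$ is on and $(\ell,1-h_\ell)$ is off. It holds vacuously for the empty string. It implies that the selectors and testers of level $i=|h|+1$ see the address $h$.

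The wire returned in Line~\ref{line:empty} is violated, because a selector accepts either wire of a pair when the other is absent. Line~\ref{line:public} is correct by definition.

After these two lines, at least one wire of each pair is on, and $y^\sigma_{i,j,b}$ is on exactly when $x^\sigma_{i,j,b}$ is off. Thus $Q_i^\sigma$ rejects its written wires exactly when all wires $x^\sigma_{i,j,1-\alpha_h^\sigma(j)}$ are off, that is, when $p^\sigma=1$. Line~\ref{line:test} therefore returns a wire exactly when a wire written by a tester of level $i$ is violated.

After that line, the wires written by $Q_i^\sigma$ are on exactly when $p^\sigma=0$, and those written by $N_i^\sigma$ are on exactly when $p^\sigma=1$. This gives the invariant for the calls in Lines~\ref{line:right} and~\ref{line:left}.

If Line~\ref{line:expose} is reached, then $p^\sigma=0$ for some $\sigma$. So in some pair of $P_i^\sigma$, the non-preferred wire is on. If the preferred wire is also on, then the non-preferred one is violated. Otherwise, the preferred one is violated. Thus a wire as required exists.

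Finally, the initial call returns $\bot$ only by passing through Line~\ref{line:right} at every level. When $p^0=p^1=1$, no wire written by a selector of that level is violated, and all other wires of the level have been checked. So the proposal is stable.
\end{proof}

The responses depend on a secret that has not been exposed only through Line~\ref{line:status}. To remove this dependence, we define a \emph{blind} adversary. It runs the same procedure, except that it sets $p^0=p^1=0$ in Line~\ref{line:status} whenever $h$ has not yet been exposed. (If it then finds no violated wire in Line~\ref{line:expose}, it returns a fixed wire.)

\begin{lemma}\label{lem:blind}
The blind adversary does not answer ``stable'' to any of the first $2^d-1$ queries.
\end{lemma}

\begin{proof}
We claim that if $\Inspect(h)$ returns $\bot$ during some query, then every string of length less than $d$ with prefix $h$ was exposed during an earlier query. We use downward induction on $|h|$. For $|h|=d$, there is nothing to prove.

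For $|h|<d$, the result $\bot$ can only come from Line~\ref{line:right}. So $h$ was exposed earlier, and $\Inspect(h1)$ returns $\bot$. In the query in which $h$ was first exposed, the blind adversary had $p^0=p^1=0$. It could reach Line~\ref{line:expose} only because $\Inspect(h0)$ returned $\bot$. The induction hypothesis for $h0$ and $h1$ now proves the claim.

An answer of ``stable'' must thus be preceded by the exposure of all $2^d-1$ strings. After an exposure, all pending calls return a wire, so each query exposes at most one string.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
Run the algorithm against the blind adversary. Call a query \emph{lucky} if it reaches Line~\ref{line:status} at a string $h$ that has not been exposed, and the true value of $p^0$ or $p^1$ there is $1$.

Condition on the algorithm's random choices and on everything that it has been told before a given query. The secrets of the strings that have not been exposed are then still independent and uniform. The query is determined by the conditioning. So is the sequence of strings at which it reaches Line~\ref{line:status}, because an exposure occurs only after the last recursive call. This sequence has at most one string per level. For each string and each half, at most one value of the secret gives $p^\sigma=1$. Hence the query is lucky with probability at most $2d\cdot2^{-k}=2d/4^d$.

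With probability at least $1-2dT/4^d$, none of the first $T$ queries is lucky. In that case, the real adversary and the blind adversary give the same responses to these queries. By Lemmas~\ref{lem:valid} and~\ref{lem:blind}, each of these responses reports a true violation, so none of the proposals is stable.
\end{proof}

\subsection{Two Consequences}

The lower bound does not need many complicated agents.

\begin{corollary}\label{cor:two}
With named objections, every randomized algorithm needs $2^{\Omega(\sqrt n)}$ queries to succeed with constant probability, even if all agents except one firm and one worker are responsive, have quota $1$, and have known rankings.
\end{corollary}

\begin{proof}
The market above has $8dk+4d^2-2d<20d^2$ wires. Replace each wire from $a$ to $b$ by a path of three wires $a\to u\to v\to b$ through two new agents. The second wire is the negation of the first, and the third is the negation of the second. Thus $u$ is responsive with quota $1$ and prefers $a$ to $v$, and $v$ is responsive with quota $1$ and prefers $u$ to $b$.

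Now merge all original firms into one firm, and all original workers into one worker. The merged agents keep all groups of wires and their rules, so Lemma~\ref{lem:rules} still applies. There are at most $20d^2$ agents per side.

The adversary first reports any pair in the proposal that is not a wire, and then any violated wire written by a new agent. These responses do not depend on the secrets. If there is none, then the first and third wires of each path are both on or both off, so the proposal encodes a proposal in the original market. The adversary responds as before, using the first wire of the relevant path. Theorem~\ref{thm:lower} now applies.
\end{proof}

The next corollary shows that Theorem~\ref{thm:succinct} cannot be made efficient for all classes with short descriptions. We use the fact that if one-way functions exist, then so do pseudorandom functions \citep{GGM,HILL}. These are keyed functions, computable in polynomial time, that no probabilistic polynomial-time algorithm with oracle access can distinguish from a uniformly random function with non-negligible advantage.

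\begin{corollary}\label{cor:crypto}
Assume that one-way functions exist. There is a family of substitutable markets, in which all choice functions are computable in polynomial time from a hidden key of at most $n$ bits, such that, with named objections,
\begin{enumerate}
\item $O(n^5)$ queries suffice to find a stable matching, but
\item no probabilistic polynomial-time algorithm finds one with non-negligible probability over a random key.
\end{enumerate}
\end{corollary}

\begin{proof}
Let $n=7d$, and let $h\mapsto(\alpha_h^0,\alpha_h^1)$ be a pseudorandom function with a $d$-bit key. Each worker has at most $2^d$ possible choice functions, so the first claim follows from Theorem~\ref{thm:succinct}.

The adversary runs in polynomial time given oracle access to the secrets. For truly random secrets, Theorem~\ref{thm:lower} shows that polynomially many queries succeed with negligible probability. An algorithm contradicting the second claim, run together with the adversary, would therefore distinguish the pseudorandom function from a random one.
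\end{proof}

\begin{remark}
The adversarial choice of responses is essential. Suppose instead that each response is uniformly random among all blocking pairs and named objections, of which there are at most $2n^2$. Repeating a proposal $\mu$ for $O(n^2\log n)$ rounds reveals all objections with high probability, and hence reveals $C_a(\mu(a))$ for every agent $a$. We can thus evaluate the choice functions of one side on any sets we like. Deferred acceptance needs $O(n^2)$ such evaluations, so $O(n^4\log n)$ queries suffice with high probability in every substitutable market.
\end{remark}

\section{Anonymous Objections}\label{sec:anonymous}

If objections are anonymous, then overfilling an agent teaches the algorithm nothing. The two long secrets per level can then be replaced by one bit, and all bits can be held by the same firm.

\begin{theorem}\label{thm:anonymous}
For every $d\geq1$ and $n\geq4d$, there are a distribution over many-to-one substitutable markets with $n$ agents per side and an adversary that gives anonymous objections, with the following properties. All agents except one firm are responsive, have quota $1$, and have known rankings. Every randomized algorithm proposes a stable matching within $T$ queries with probability at most $T\cdot(2/3)^d$.
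\end{theorem}

\begin{proof}
We first describe the market, then the adversary, and then count queries.

Let $f^*$ be the special firm. For each level $1\leq i\leq d$ and each $b\in\{0,1\}$, introduce two workers $w,w'$ and a firm $f$, with the wires $f^*\to w\to f\to w'\to f^*$. Call the first wire $x_{i,b}$. Each of the other three wires is the negation of its predecessor, so $w$, $f$ and $w'$ are responsive with quota $1$. The firm $f^*$ reads the last wire as its address wire $(i,1-b)$. The group $\{x_{i,0},x_{i,1}\}$ follows the selection rule at level $i$ with $k=1$. Its secrets $\beta_h\in\{0,1\}$, for $h\in\{0,1\}^{i-1}$, are independent and uniform. There are $4d$ workers and $2d+1$ firms, and $f^*$ is substitutable by Lemma~\ref{lem:rules}.

The adversary first reports any pair in the proposal that is not a wire, and then any violated negation. If there is none, then the address wire $(i,1-b)$ is on exactly when $x_{i,b}$ is off. In particular, if $x_{i,b}$ is the only wire of its group that is on, then $(i,b)$ is on and $(i,1-b)$ is off.

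Next, the adversary looks for the first level $i$ at which the number of wires $x_{i,b}$ that are on is not one. The group at that level sees an address. If both of its wires are off, then $x_{i,0}$ is blocking. If both are on, then $f^*$ objects. The adversary responds accordingly. Since objections are anonymous, none of the responses so far depends on the secrets.

In the remaining case, the proposal encodes a string $s\in\{0,1\}^d$, where $x_{i,s_i}$ is on. Write $s_{<i}$ for the prefix of $s$ of length $i-1$. For $i=d,d-1,\ldots,1$, the adversary \emph{inspects} the string $h=s_{<i}$. The inspection \emph{passes} if $s_i=\beta_h$. At the first inspection that fails, the adversary stops and reports the blocking pair $x_{i,\beta_h}$. The proposal is stable exactly when all inspections pass.

Call a string of length $d$ \emph{cleared} once some proposal has encoded it, and a shorter string cleared once one of its inspections has passed. Whenever a query inspects $h=s_{<i}$, it has just cleared the child $hs_i$. After $T$ queries, define the following counts for strings of length $j$:
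\begin{itemize}
\item $Z_j$ is the number of cleared strings;
\item $I_j$ is the number of inspected strings;
\item $G_j$ is the number of strings whose first inspection passed;
\item $B_j$ is the number of cleared strings whose first inspection failed.
\end{itemize}
Then $Z_d\leq T$, and the algorithm has succeeded exactly when $Z_0=1$.

Fix $j<d$. We have $Z_j=G_j+B_j$ and $B_j\leq I_j-G_j$. Every inspected string has a cleared child, and every string counted by $B_j$ has two, so $Z_{j+1}\geq I_j+B_j$. The bit $\beta_h$ has no influence on the interaction before the first inspection of $h$. That inspection therefore passes with probability $\frac12$, which gives $\E[G_j]=\frac12\E[I_j]$ and $\E[B_j]\leq\frac12\E[I_j]$. It follows that
\[
3\,\E[Z_j]=\tfrac32\E[I_j]+3\,\E[B_j]\leq 2\,\E[I_j]+2\,\E[B_j]\leq 2\,\E[Z_{j+1}].
\]
Hence $\E[Z_0]\leq(2/3)^d\,T$.
\end{proof}

\section{Conclusions}\label{sec:conclusions}

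We determined when trial and error finds a stable matching in substitutable markets. With named objections, it is enough that one side has preferences that can be learned. The other side may be arbitrary, and its preferences are never learned. If both sides are arbitrary, or if objections are anonymous, then exhaustive learning is optimal up to the constant in the exponent.

The main case that remains open is an intermediate domain. A choice function satisfies the \emph{law of aggregate demand} if $|C_a(X)|\leq|C_a(Y)|$ whenever $X\subseteq Y$ \citep{HM}. Under this law and substitutability, one additional offer causes at most one additional rejection. Our markets violate the law, because one address wire controls many written wires. We have neither a construction that avoids this nor an algorithm that exploits its absence.

\begin{open}
Do polynomially many queries suffice, with named objections, when both sides are substitutable and satisfy the law of aggregate demand?
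\end{open}

Two quantitative questions also remain. We did not optimize the exponents in Section~\ref{sec:upper}. Algorithm~\ref{alg:main} forgets all objections by firms after each mistake about a worker, and we do not know whether the resulting product in Proposition~\ref{prop:reduction} is necessary. We also do not know whether the bound $2^{\Omega(\sqrt n)}$ for one unrestricted firm and one unrestricted worker can be raised to $2^{\Omega(n)}$.

\end{document}
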